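\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Infinite-dimensional attractors in heat conduction with long time memory and non-local diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a semilinear heat equation with memory and non-local diffusion in a bounded domain, without assuming that the memory kernel decays exponentially. A compact global attractor still exists, but its Hausdorff dimension can be infinite. For every polynomial reaction term with the usual sign condition, we construct smooth data for which this happens with all power-law and stretched exponential kernels of mass below a given bound. The conclusion holds in the exponentially weighted history space, and in any phase space in which solutions depend on the state in a Lipschitz way with exponentially growing constants. For the same kernels multiplied by $e^{-\delta t}$, the dimension is at least of order $\delta^{-1/4}$. Consequently, the exponential decay assumed in the theory of finite-dimensional attractors with memory cannot be replaced, for this equation, by any slower rate.
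\end{abstract}

\section{Introduction}

The aim of this paper is to show that long time memory can make the asymptotic dynamics of a dissipative heat equation in a bounded domain infinite-dimensional.

For a dissipative parabolic equation, one expects only finitely many degrees of freedom to survive for large times. This is usually made precise by proving that the global attractor has finite dimension. When the material has memory, the state contains the whole past, and the issue is whether that past is forgotten fast enough. The standard model is the equation of Coleman and Gurtin \cite{CG},
\begin{equation}\label{local}
\partial_tu-k_0\Delta u-\int_{-\infty}^tk(t-s)\Delta u(s)\,ds+f(u)=g .
\end{equation}
Its attractors were constructed in \cite{GMP} by means of the history variable of Dafermos \cite{D}. Finite-dimensional global and exponential attractors were later obtained in increasing generality, see \cite{CPS,CDGP,DGP} and the recent paper \cite{DP}. These results assume that $k$ decays exponentially. In \cite{CDGP,DP}, for instance, the hypothesis is $k\le-\Theta k'$ for some $\Theta>0$.

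Following Chipot and Lovat \cite{CL}, one may also let the conductivity depend on a linear functional $l$ of the temperature, which leads to
\begin{equation}\label{nonlocal}
\partial_tu-a(l(u))\Delta u-\int_{-\infty}^tk(t-s)\Delta u(s)\,ds+f(u)=g .
\end{equation}
Xu, Caraballo and Valero \cite{XCV} proved that \eqref{nonlocal} has a global attractor in the original variables. Their phase space $X$ consists of a present value in $L^2(\Omega)$ and a history which is square integrable in $H_0^1(\Omega)$ with weight $e^{\gamma s}$. Their kernels also decay exponentially, and they do not study the dimension.

The laws commonly used to describe long memory, such as $(1+t)^{-\alpha}$ or $e^{-t^\alpha}$, fall outside this theory. Exponential decay of the kernel is known to be necessary for the exponential stability of related linear problems \cite{Mu,CP}. However, this concerns the rate of attraction and says nothing on the size of the attractor. It is therefore natural to ask whether the hypothesis is needed for finite dimensionality, or only for its proofs.

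We show that it is needed. Let $k(t)=\int e^{-\sigma t}d\nu(\sigma)$ be a superposition of relaxation processes. For suitable smooth $a$, $l$, $g$, which depend on $k$ only through a bound on its mass, we prove that the attractor $\mathcal A$ of \eqref{nonlocal} satisfies
\begin{equation}\label{intro}
\dim_H\mathcal A\ge c\,\omega^{-1/4}
\end{equation}
whenever $\omega$ is small and $\nu$ has a positive density on $(\omega,2\omega)$ (Theorem~\ref{main}). For power laws and stretched exponentials, $\omega$ can be taken arbitrarily small, and so $\dim_H\mathcal A=\infty$. As far as we know, this is the first example in which a summable memory kernel produces an attractor of infinite Hausdorff dimension in an exponentially weighted norm. The estimate also applies to the attractor of \cite{XCV}, whose dimension thus blows up as the decay rate of the kernel tends to zero.

The choice of norm matters here. If histories are measured with a polynomial weight, then even a horseshoe of an ordinary differential equation has infinite dimension, because the norm itself records the remote past. We keep the exponential weight of \cite{XCV}. Hence we must prove that the \emph{equation} retains the remote past.

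The proof has three parts. First, we use the non-local term to produce a relay oscillation whose successive half-periods can be chosen long or short at will. That a non-local term can generate complicated dynamics is known from Fiedler and Pol\'a\v cik \cite{FP}, and the reduction of a delayed step-like feedback to an interval map goes back to an der Heiden and Walther \cite{HW}. Second, we choose the half-periods by a feedback rule, so that the frequencies below $\omega$ of one Fourier mode follow a prescribed signal up to an error $\exp(-c\omega^{-3/4})$. The idea is borrowed from sigma-delta modulation, see Daubechies and DeVore \cite{DD} and G\"unt\"urk \cite{Gu}. Third, we prove a quantitative uniqueness result for the memory term. An observation of length $L$ with accuracy $e^{-L}$ determines those frequencies over a past interval of length $c\,\omega^{-1/2}L$. Since they carry $c\,\omega^{1/4}$ bits per unit time, \eqref{intro} follows.

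The paper is organized as follows. Section~\ref{s2} contains the assumptions, the notations, and the existence of the attractor for arbitrary summable convex kernels. Section~\ref{s3} carries out the three steps above and then proves the main theorem and its consequences. The existence theorem is proved in the Appendix.

\section{Well-posedness without exponential decay of the kernel}\label{s2}

Let $\Omega\subset\R^N$, $N\le3$, be a bounded domain with smooth boundary, and let $A=-\Delta$ with Dirichlet conditions. Kernels defined on $\R^+=(0,\infty)$ are extended by zero, and $*$ denotes convolution on $\R$. We consider the problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu+a(l(u))Au+k*Au+f(u)=g,& t>0,\\
u(0)=u_0,\qquad u(s)=\phi(s),& s<0 .
\end{cases}
\end{equation}

\subsection{Assumptions}

\begin{enumerate}
\item[(H1)] The function $a$ is locally Lipschitz and $0<m\le a\le\tilde m$. The functional $l$ is linear and continuous on $L^2(\Omega)$, $g\in L^2(\Omega)$, and $f$ is a polynomial of odd degree $2p-1$ with positive leading coefficient.
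\item[(H2)] The kernel $k\in L^1(\R^+)$ is non-negative, non-increasing and convex.
\end{enumerate}
For the lower bound we use the following special case of (H2).
\begin{enumerate}
\item[(H3)] The kernel is completely monotone and summable, that is, for a positive measure $\nu$ on $\R^+$,
\[
k(t)=\int_0^\infty e^{-\sigma t}\,d\nu(\sigma),\qquad \|k\|_{L^1}=\int_0^\infty\frac{d\nu(\sigma)}{\sigma}<\infty .
\]
\end{enumerate}
Under (H3), we denote by $\mathcal R(k)$ the set of $\omega>0$ such that the absolutely continuous part of $\nu$ has a density which is positive a.e.\ on $(\omega,2\omega)$.

\begin{remark}\label{examples}
The kernel $(1+t)^{-\alpha}$, $\alpha>1$, has density $\sigma^{\alpha-1}e^{-\sigma}/\Gamma(\alpha)$. The kernel $e^{-t^\alpha}$, $0<\alpha<1$, has the one-sided stable density, which is also positive. In both cases $\mathcal R(k)=\R^+$. The same holds for the singular kernels $t^{-\alpha'}(1+t)^{-\alpha}$ with $0<\alpha'<1<\alpha+\alpha'$, because products of kernels correspond to convolutions of measures. Multiplying any of these kernels by $e^{-\delta t}$ translates $\nu$ by $\delta$, and then $\mathcal R(k)=[\delta,\infty)$.
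\end{remark}

\subsection{Notations}

We write $H=L^2(\Omega)$ and $V=H^1_0(\Omega)$, with norms $|\cdot|$, $\|\cdot\|$ and inner products $(\cdot,\cdot)$, $((\cdot,\cdot))$. The eigenvalues and orthonormal eigenfunctions of $A$ are $\lambda_n$ and $w_n$. For a scalar function $\beta$ we put $[\beta]_t=\sup_{s\le t}|\beta(s)|$. The Hausdorff and fractal dimensions are denoted by $\dim_H$ and $\dim_f$.

Fix any $\gamma>0$. As in \cite{XCV}, let $X$ be the space of pairs with finite norm
\[
\|(u_0,\phi)\|_X^2=|u_0|^2+\int_{-\infty}^0e^{\gamma s}\|\phi(s)\|^2ds .
\]
If $k$ decays slowly, the memory term is not defined on all of $X$. We therefore take initial data in the subspace $X_b$ of bounded histories, normed by
\[
\|(u_0,\phi)\|_{X_b}^2=|u_0|^2+\sup_{t\le0}\int_{t-1}^t\|\phi(s)\|^2ds ,
\]
and measure distances in $X$. This use of two topologies is familiar from the theory of trajectory attractors \cite{CV,CM}.

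A solution is a weak solution which is continuous in $H$ and locally in $L^2(V)\cap L^{2p}(L^{2p}(\Omega))$. We denote by $\mathcal K$ the set of solutions of the equation on the whole line such that $|u(t)|$ and $\int_{t-1}^t\|u\|^2$ are bounded.

\begin{theorem}\label{exist}
Assume (H1) and (H2). For each $(u_0,\phi)\in X_b$, problem \eqref{eq} has a unique solution, and $S(t)(u_0,\phi)=(u(t),u(t+\cdot))$ is a semigroup on $X_b$. The set
\[
\mathcal A=\{(u(0),u|_{(-\infty,0)}):u\in\mathcal K\}
\]
is bounded in $X_b$, compact in $X$ and invariant. It attracts, in the norm of $X$, every bounded subset of $X_b$.
\end{theorem}

We call $\mathcal A$ the global attractor. Under the hypotheses of \cite{XCV} it is the attractor found there, since both sets consist of the states of the bounded complete trajectories.

\section{Main results}\label{s3}

Throughout this section, $\Omega$, $f$ and a number $\kappa>0$ are fixed, and $k$ satisfies (H2) with $\|k\|_{L^1}\le\kappa$.

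We begin by describing the scalar feedback that the equation will imitate. Fix an odd non-decreasing $b\in C^\infty(\R)$ with $b=1$ on $[\frac1{10},\infty)$ and $b'\le20$. Let $M=1000$, and fix $P\in C_c^\infty(\R)$ with the following properties, which are clearly compatible.
\begin{enumerate}
\item[(P1)] $P=0$ outside $[\frac12,250]$, $P\ge0$ on $[\frac12,1]$, $P=3M$ on $[1,90]$, and $P\ge M$ on $[90,96]\cup[104,116]$.
\item[(P2)] For $i=0,1$, $P(100+20i+q)\ge-21q$ if $|q|\le5$, with equality if $|q|\le3$.
\item[(P3)] For $i=0,1,2$, $P(200+20i+q)=-20q+10(i-1)$ if $|q|\le6$.
\item[(P4)] $|P|\le M$ on $[96,\infty)$, and $|P|\le M/2$ on $[130,\infty)$.
\end{enumerate}
Put $K=P'/2$ and $\eps_0=10^{-4}$. The first lemma shows that \eqref{eq} contains a small perturbation of the relation $\beta=b(K*\beta)$.

\begin{lemma}\label{reduction}
There are smooth $a$, $g$ and a functional $l$ satisfying (H1), with $\tilde m/m$ as close to $1$ as we wish, an eigenfunction $w$ of $A$, and numbers $\eps\in(0,\frac14)$, $\mu>0$, all independent of $k$, with the following property. To each measurable $\beta:\R\to[-1,1]$ one can associate functions $u:\R\to D(A)$ and $x,y:\R\to\R$ such that:
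\begin{enumerate}
\item[(i)] $u$ is bounded in $D(A)$ and Lipschitz in $H$, uniformly in $\beta$, and $(u(t),w)=1+\eps x(\mu t)$. If $\beta=b(y)$ on $(t_*,\infty)$, then $u$ solves the equation in \eqref{eq} on $(t_*/\mu,\infty)$.
\item[(ii)] $x'+x=\beta+r$ and $y=K*\beta+G$, where $|r|,|G|,|G'|\le\eps_0$. In particular, $|x|\le2$.
\item[(iii)] For two functions $\beta,\tilde\beta$, we have
\[
[r-\tilde r]_t\le\eps_0[\beta-\tilde\beta]_t,\qquad [G-\tilde G]_t\le\eps_0[\beta-\tilde\beta]_t,\qquad [y-\tilde y]_t\le C\int_{-\infty}^t[\beta-\tilde\beta]_s\,ds .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K(s)=e^{-s}\varphi(e^{-s})$ with $\varphi\in C^1[0,1]$, and approximate $\varphi$ by polynomials in $C^1[0,1]$. This gives $d$ and $l_1,\dots,l_d$ such that $K_d(s)=\sum_{j=1}^djl_je^{-js}$ satisfies
\[
\|K_d-K\|_{W^{1,1}(\R^+)}\le\eps_0/4 .
\]
In this proof, $C$ depends only on $d$ and the $l_j$. Let $\eps$ be small. By Weyl's law $\lambda_n\sim cn^{2/N}$, there are $\Lambda>0$ and $n_1<\dots<n_d$ with $|\lambda_{n_j}/\Lambda-j|\le\eps$. For a large number $a_0$, define $w=w_{n_1}$, $\mu=a_0\Lambda$, and
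\begin{gather*}
U=\sum_{j=1}^dw_{n_j},\qquad l(u)=\sum_{j=1}^dl_j(u,w_{n_j}),\qquad g=a_0AU+f(0),\\
a(s)=a_0\Big(1-\eps\, b\Big(\frac{s-l(U)}{\eps}\Big)\Big).
\end{gather*}
Set $u(t)=U+\eps v(\mu t)$ and $B=A/\Lambda$. If $a(l(u(t)))$ is replaced by $a_0(1-\eps\beta(\mu t))$, the equation becomes
\begin{equation}\label{open}
v'+Bv=\beta BU+R(\beta,v),
\end{equation}
where, with $k_\mu(s)=\mu^{-1}k(s/\mu)$ and $f_*=f-f(0)$,
\[
R(\beta,v)=\eps\beta Bv-\frac1{\eps a_0}\Big(k_\mu*B(U+\eps v)+\Lambda^{-1}f_*(U+\eps v)\Big).
\]

To solve \eqref{open} on $\R$, we use the seminorms $\langle z\rangle_t^2=\sum_n[(z,w_n)]_t^2$, $t\le\infty$. The bounded solution of $v'+Bv=z$ satisfies $\langle Bv\rangle_t\le\langle z\rangle_t$, as one sees mode by mode. Likewise, $\langle k_\mu*z\rangle_t\le\kappa\langle z\rangle_t$. Since $N\le3$, we have $\sum\lambda_n^{-2}<\infty$, and so
\[
\sup_{s\le t}|z(s)|\le\langle z\rangle_t\le\Big(\sum_n\lambda_n^{-2}\Big)^{1/2}\sup_{s\le t}|Az(s)| .
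\]
Moreover, $D(A)$ is a Banach algebra, so $f_*$ is Lipschitz from bounded subsets of $D(A)$ into $D(A)$. Hence we can choose $a_0$, depending on $\eps,\Lambda,d,\kappa,f$ and $\Omega$, so that on the ball $\langle Bv\rangle_\infty\le|BU|+1$,
\begin{equation}\label{R}
\langle R(\beta,v)\rangle_\infty\le C\eps,\qquad
\langle R(\beta,v)-R(\tilde\beta,\tilde v)\rangle_t\le C\eps\big([\beta-\tilde\beta]_t+\langle B(v-\tilde v)\rangle_t\big).
\end{equation}
For small $\eps$, the contraction principle gives a unique solution of \eqref{open} in this ball, and $\langle B(v-\tilde v)\rangle_t\le C[\beta-\tilde\beta]_t$.

Put $x_j=(v,w_{n_j})$, $x=x_1$ and $y=\sum l_jx_j$. Then $a(l(u(t)))=a_0(1-\eps b(y(\mu t)))$, and (i) follows. Furthermore,
\[
x_j'+jx_j=j\beta+r_j,\qquad r_j=(\lambda_{n_j}/\Lambda-j)(\beta-x_j)+(R(\beta,v),w_{n_j}).
\]
By \eqref{R}, $|r_j|\le C\eps$ and $[r_j-\tilde r_j]_t\le C\eps[\beta-\tilde\beta]_t$. Finally,
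\[
x_j(t)=\int_{-\infty}^te^{-j(t-s)}(j\beta+r_j)\,ds,\qquad
G(t)=(K_d-K)*\beta(t)+\sum_jl_j\int_{-\infty}^te^{-j(t-s)}r_j\,ds .
\]
Since $|(K_d-K)(0)|\le\eps_0/4$, these formulas give (ii) and (iii) for small $\eps$.
\end{proof}

From now on, $a$, $l$, $g$ are those of Lemma~\ref{reduction}. For $q_0\in[-1,1]$, put $t_{-1}=-100-q_0$, $t_0=0$, $i_0=0$, and
\[
\beta(t)=-b(t-t_{-1})\quad(t\le-50),\qquad \beta(t)=b(t)\quad(-50\le t\le\tfrac54).
\]
By (iii) and Picard iteration, $\beta$ has a unique extension to $\R$ with $\beta=b(y)$ on $(\frac54,\infty)$. We say that $\beta$ \emph{switches at} $t_j$ if $(-1)^j\beta$ increases monotonically from $-1$ to $1$ on $[t_j-\frac14,t_j+\frac14]$, and the probability measure $d\pi_j=\frac12(-1)^jd\beta$ on this interval has barycenter $t_j$. The next lemma says that the gaps between switches can be chosen freely, and that later choices have little effect on earlier times.

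\begin{lemma}\label{switch}
For any $i_1,i_2,\ldots\in\{0,1\}$ there are compact intervals $[-1,1]=I_0\supset I_1\supset\cdots$, with $I_n$ depending only on $i_1,\dots,i_n$, with the following properties. If $q_0\in I_n$, then $\beta$ switches at times $t_{-1},\dots,t_n$, it is locally constant on the rest of $(-\infty,t_n+89]$, and
\[
t_j-t_{j-1}=100+20i_j+q_j,\qquad|q_j|\le1\qquad(0\le j\le n).
\]
For any two parameters in $I_n$, and with an absolute constant $C$,
\begin{equation}\label{causal}
|t_n-\tilde t_n|\le4,\qquad[\beta-\tilde\beta]_s\le Ce^{-(t_n-s)/50}\quad(0\le s\le t_n+50).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} (The unperturbed output) Suppose that $\beta$ has the stated form up to time $t_n+\frac14$, and let $\beta^\circ$ be its constant continuation. Integration by parts gives
\[
Y(s):=(-1)^nK*\beta^\circ(t_n+s)=\sum_{j\le n}(-1)^{n-j}\int P(t_n+s-s')\,d\pi_j(s').
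\]
For $s\ge\frac54$ only the terms $j\ge n-2$ can be non-zero, and for $s\ge89$ only the terms $j\ge n-1$. By (P1) and (P4),
\begin{align}
Y&\ge M\quad\text{on }[\tfrac54,89],\label{Ya}\\
Y&\ge M/2\quad\text{on }[89,95.5]\cup[104.5,115.5].\label{Yb}
\end{align}
The bound \eqref{Ya} remains true if we only have $|q_n|\le2$. The average of an affine function is its value at the barycenter. Hence (P2) and (P3) give, for $i=0,1$ and $p_i=20q_n-10(i+i_n-1)$,
\begin{equation}\label{Yc}
Y(100+20i+q)\ge p_i-q\quad\text{for }|q|\le4.5,\qquad\text{with equality for }|q|\le2.75 .
\end{equation}

Since $K$ vanishes on $[0,\frac12]$, $K*\beta(t)$ depends only on the values of $\beta$ before $t-\frac12$. Also, $|G|\le\eps_0$. Proceeding by steps of length $\frac12$, we conclude that $\beta$ remains equal to $(-1)^n$ as long as $Y\ge\frac14$. In particular, \eqref{Ya} gives the stated form of $\beta$ for $n=0$.

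\textbf{Step 2.} (The next switch) Let $i=i_{n+1}$, assume $|p_i|\le\frac54$, and put
\[
t^\circ=t_n+100+20i+p_i,\qquad\varsigma=(-1)^{n+1}.
\]
If $i=1$, then $p_0=p_1+10\ge8.75$. So in both cases \eqref{Ya}--\eqref{Yc} show that $Y(t-t_n)\ge\frac14$ for $t_n+\frac54\le t\le t^\circ-\frac14$. They also show that $Y(t-t_n)=t^\circ-t$ on $[t^\circ-\frac14,t^\circ+\frac32]$. Therefore
\begin{equation}\label{ramp}
\beta(t)=\varsigma\, b\big(t-t^\circ+\varsigma G(t)\big)
\end{equation}
on $[t_n+\frac54,t^\circ+\frac14]$. As $|G|,|G'|\le\eps_0$, the transition is monotone and takes place within distance $0.11$ of $t^\circ$. Thus $\beta$ switches at
\begin{equation}\label{tn}
t_{n+1}=t^\circ-\frac12\int_{-1/4}^{1/4}b\big(s+\varsigma G(t^\circ+s)\big)\,ds,\qquad|t_{n+1}-t^\circ|\le0.11 .
\end{equation}
In particular, $q_{n+1}=p_i+t_{n+1}-t^\circ$ satisfies $|q_{n+1}|\le2$.

The new switch adds $\int P(t-s')\,d\pi_{n+1}(s')\ge0$ to $\varsigma K*\beta(t)$. So, again by steps, $\varsigma K*\beta(t)\ge t-t^\circ$ and $\beta=\varsigma$ on $[t^\circ+\frac14,t^\circ+\frac32]$. This interval contains $t_{n+1}+\frac54$, and from there on \eqref{Ya} applies with $n+1$ in place of $n$. Hence \eqref{ramp} holds on all of $[t_n+\frac54,t_{n+1}+89]$.

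\textbf{Step 3.} (Expansion) For two parameters, put $\Delta_n=|q_n-\tilde q_n|$ and $D_n=[\beta-\tilde\beta]_{t_n+50}$. We prove by induction that $q_n$ maps $I_n$ homeomorphically onto $[-1,1]$, and that
\begin{equation}\label{cone}
|t_n-\tilde t_n|\le2\Delta_n,\qquad D_n\le880\,\Delta_n .
\end{equation}
This is clear for $n=0$. Assume it for $n$, and consider two parameters in the subinterval of $I_n$ on which $|p_i|\le\frac54$. Then $\Delta_n\le\frac18$ and $|t^\circ-\tilde t^\circ|\le22\Delta_n$, so $|t_{n+1}-\tilde t_{n+1}|<4$. Thus \eqref{ramp} holds for both parameters on $[t_n+50,t_{n+1}+50]$. By Lemma~\ref{reduction}(iii),
\[
D_{n+1}\le\max\{D_n,\ 20(22\Delta_n+\eps_0D_{n+1})\},
\]
whence $D_{n+1}\le880\Delta_n$. Now \eqref{tn} and $|G'|\le\eps_0$ yield
\[
|(t_{n+1}-t^\circ)-(\tilde t_{n+1}-\tilde t^\circ)|\le5\eps_0(22+880)\Delta_n\le\Delta_n .
\]
Consequently, $19\Delta_n\le\Delta_{n+1}\le21\Delta_n$, and \eqref{cone} holds for $n+1$. Moreover, $q_{n+1}$ is continuous and injective, and its range contains $[-1,1]$ because $|q_{n+1}-p_i|\le0.11$. We let $I_{n+1}$ be the preimage of $[-1,1]$.

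On $I_n$ we have $D_j\le1760\cdot19^{-(n-j)}$ for $0\le j\le n$. Since $t_j-t_{j-1}\le121$ and $\log19>121/50$, this implies \eqref{causal}.
\end{proof}

We now use the free choice of the $i_n$ to prescribe the low frequencies of a trajectory. Fix a real even Schwartz function $\psi$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Put $\psi_\omega(t)=\omega\psi(\omega t)$.

\begin{lemma}\label{steer}
There are $\rho,c_1,\omega_0>0$, independent of $k$, with the following property. For every continuous $\tau:\R\to[0,\rho]$ there is $u\in\mathcal K$, obeying the uniform bounds of Lemma~\ref{reduction}(i) and $|(u,w)-1|\le\frac12$, such that
\begin{equation}\label{track}
\sup_{\R}\big|\psi_\omega*\big((u,w)-1-\tau\big)\big|\le\eta_\omega:=\exp(-c_1\omega^{-3/4})\qquad(0<\omega<\omega_0).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} (A filter) For $\re z\ge0$, let $F_0(z)=z\big(1-\exp(-z^{-3/4})\big)^3$. Since $\re z^{-3/4}\ge\frac13|z|^{-3/4}$, we have $|F_0(z)|\le\min\{8|z|,|z|^{-5/4}\}$. By the Paley--Wiener theorem, $F_0$ is the Laplace transform of a real function $J_0\in L^2(\R^+)$. On the imaginary axis, $F_0'$ is bounded and is $O(|z|^{-9/4})$ at infinity. Hence $tJ_0\in L^2$, and $J_0\in L^1$.

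For $\theta>0$, the function $J(t)=\theta^2J_0(\theta t)$ has $\|J\|_{L^1}=\theta\|J_0\|_{L^1}$. The symbol of $\partial_t-J*$ is
\[
\Xi(\xi)=i\xi-\theta F_0(i\xi/\theta).
\]
By the formula for $F_0$, $|\Xi(\xi)|+|\Xi'(\xi)|\le C\exp(-c|\xi|^{-3/4})$ for $|\xi|\le1$, with $C,c>0$ depending on $\theta$. Using $\|h\|_{L^1}\le C\|\hat h\|_{H^1}$ and decreasing $c$, we obtain for small $\omega$
\begin{equation}\label{filter}
\|\psi_\omega'-J*\psi_\omega\|_{L^1}\le\exp(-c\,\omega^{-3/4}).
\end{equation}

\textbf{Step 2.} (Feedback) Let $\tau_0$ be continuous with $|\tau_0|\le\frac1{100}$, and assume $\|J\|_{L^1}\le\frac1{100}$. For each parameter $q_0$, define $E$ by $E=0$ on $(-\infty,0]$ and
\begin{equation}\label{E}
E'=x-\tau_0+J*E\qquad(t>0).
\end{equation}
For two parameters in $I_n$ we have $[x-\tilde x]_s\le2[\beta-\tilde\beta]_s$. By Gronwall's lemma and \eqref{causal},
\begin{equation}\label{Ediff}
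[E-\tilde E]_{t_n+4}\le\int_0^{t_n+4}e^{(t_n+4-s)/100}|x-\tilde x|\,ds\le C_1-12,
\end{equation}
where $C_1$ is an absolute constant. Put $C_0=C_1+1400$, and fix $\theta$ so that $C_0\|J\|_{L^1}\le\frac1{100}$. As long as $[E]_t\le C_0$, we then have $|J*E|\le\frac1{100}$ and $|E'|\le3$.

We choose the symbols two at a time so that, for all $q_0\in I_{2n}$,
\begin{equation}\label{Eind}
[E]_{t_{2n}}\le C_0,\qquad|E(t_{2n})|\le C_1+700 .
\end{equation}
This is trivial for $n=0$. If it holds for $n$, then $|E|\le C_0$ and $|E'|\le3$ up to time $t_{2n}+222$. By \eqref{causal} and \eqref{Ediff}, the numbers $E(t_{2n})$ corresponding to any two parameters in $I_{2n}$ differ by at most $C_1$.

If $(i_{2n+1},i_{2n+2})=(1,0)$, then $t_{2n+2}-t_{2n}\le222$, and the positive half-period of $\beta$ exceeds the negative one by at least $18$. The transitions contribute at most $2$, so $\int_{t_{2n}}^{t_{2n+2}}\beta\ge16$. From $x=\beta+r-x'$ we get $\int_{t_{2n}}^{t_{2n+2}}x\ge11$. Hence
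\[
0<11-222\cdot\tfrac2{100}\le E(t_{2n+2})-E(t_{2n})\le666 .
\]
In the same way, the choice $(0,1)$ decreases $E$, by at most $666$.

Pick one parameter in $I_{2n}$. Choose $(1,0)$ if $E(t_{2n})\le0$ for that parameter, and $(0,1)$ otherwise. For every parameter in $I_{2n+2}$ with $|E(t_{2n})|>C_1$, the increment then has the sign opposite to $E(t_{2n})$. This proves \eqref{Eind} for $n+1$. For $q_0\in\bigcap_nI_n$, we conclude that $|E|\le C_0$ and $|E'|\le3$ for all times.

\textbf{Step 3.} (Passage to a complete trajectory) Let $\rho=\eps/100$ and $\tau_0(t)=\eps^{-1}\tau(t/\mu)$. Apply Step 2 to $\tau_0(\cdot-n)$ and translate back in time. The resulting functions $u^n$ are bounded in $D(A)$ and uniformly Lipschitz in $H$. They solve the equation on half-lines which exhaust $\R$.

By the Arzel\`a--Ascoli theorem, along a subsequence $u^n\to u$ locally uniformly in $V\cap C(\overline\Omega)$, and $E^n\to E$ locally uniformly. The convolutions pass to the limit by dominated convergence. Thus $u\in\mathcal K$, and \eqref{E} holds on $\R$ with $|E|\le C_0$. Therefore
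\[
\psi_\omega*(x-\tau_0)=(\psi_\omega'-J*\psi_\omega)*E .
\]
Since $(u(t),w)-1-\tau(t)=\eps(x-\tau_0)(\mu t)$, estimate \eqref{filter}, with $\omega/\mu$ in place of $\omega$, gives \eqref{track}.
\end{proof}

It remains to prove that the memory term retains these low frequencies. We need a version of the classical two-constants theorem.

\begin{lemma}\label{half}
Let $\varrho(\zeta)=\re\zeta/(1+|\zeta|)^2$. There is an absolute constant $c_0>0$ such that, if $\Phi$ is holomorphic and $|\Phi|\le1$ in $\{\re\zeta>0\}$, then
\[
\log|\Phi(\zeta)|\le c_0\,\varrho(\zeta)\int_1^2\log|\Phi(s)|\,ds .
\]
\end{lemma}

\begin{proof}
We may assume $\Phi\not\equiv0$. Factoring out the Blaschke product, we write $-\log|\Phi|$ as the sum of a harmonic function $h\ge0$ and of the Green functions
\[
\mathcal G(\zeta,\zeta')=\log\Big|\frac{\zeta+\overline{\zeta'}}{\zeta-\zeta'}\Big|
\]
over the zeros $\zeta'$ of $\Phi$. Harnack's inequality gives $h(\zeta)\ge\varrho(\zeta)h(1)$, and $h\le2h(1)$ on $[1,2]$. Moreover,
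\[
2\varrho(\zeta)\varrho(\zeta')\le\frac{2\re\zeta\,\re\zeta'}{|\zeta+\overline{\zeta'}|^2}\le\mathcal G(\zeta,\zeta')\le\frac{2\re\zeta\,\re\zeta'}{|\zeta-\zeta'|^2}.
\]
The upper bound gives $\int_1^2\mathcal G(s,\zeta')\,ds\le C\varrho(\zeta')$ when $\operatorname{dist}(\zeta',[1,2])\ge\frac12$. For the other $\zeta'$ the same estimate holds, because $\varrho(\zeta')$ is bounded below and the logarithm is integrable. Summing these inequalities proves the lemma.
\end{proof}

\begin{lemma}\label{read}
There is an absolute constant $c_2>0$ with the following property. Let $k$ satisfy (H3), let $\omega\in\mathcal R(k)\cap(0,1)$, and let $\lambda,C_*,\eta>0$. Then there is $L_0$ such that, if $L\ge L_0$ and a Lipschitz function $Z:\R\to[-1,1]$ satisfies
\begin{equation}\label{small}
|Z|+|Z'+\lambda k*Z|\le C_*e^{-L}\quad\text{a.e.\ on }[0,L],
\end{equation}
then $|\psi_\omega*Z|\le\eta$ on $[-T,-T/2]$, where $T=c_2\,\omega^{-1/2}L$.
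\end{lemma}

\begin{proof}
Here $C$ may depend on $k,\omega,\lambda,C_*$, but not on $L$ or $Z$, and $L$ is large. Define
\[
W(\zeta)=\int_0^\infty e^{-\zeta s}Z(-s)\,ds\quad(\re\zeta>0),\qquad
Q(z)=\int_0^\infty\frac{W(\sigma)}{z+\sigma}\,d\nu(\sigma)\quad(z\notin(-\infty,0]).
\]
Note that $|W(\zeta)|\le1/\re\zeta$, so that $\int|W|\,d\nu\le\|k\|_{L^1}$.

\textbf{Step 1.} ($Q$ is small) For $\re z>0$, $Q$ is the Laplace transform of the bounded function
\[
F(t)=\int_0^\infty k(t+s)Z(-s)\,ds=k*Z(t)-\int_0^tk(t-s)Z(s)\,ds .
\]
By \eqref{small}, $|Z'+\lambda F|\le Ce^{-L}$ on $[0,L]$. Multiply by $e^{-zt}$ and integrate the term $Z'$ by parts. Bounding the integral over $[L,\infty)$ trivially, we obtain $|Q(z)|\le Ce^{-L}$ for $1\le z\le9$.

Let $\vartheta=\sqrt\omega/20$. If $\re\sqrt z\ge\vartheta$, then $|z+\sigma|=|\sqrt z+i\sqrt\sigma|\,|\sqrt z-i\sqrt\sigma|\ge\vartheta^2$. So Lemma~\ref{half} applies to
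\[
\Phi(\zeta)=\vartheta^2\|k\|_{L^1}^{-1}\,Q\big((\zeta+\vartheta)^2\big),
\]
and $\int_1^2\log|\Phi|\le-L+C$. If $z=r\omega e^{\pm3\pi i/4}$ with $\frac18\le r\le8$, then $\zeta=\sqrt z-\vartheta$ satisfies $\re\zeta\ge\vartheta$ and $|\zeta|\le3$. Hence
\begin{equation}\label{Q}
|Q(r\omega e^{\pm3\pi i/4})|\le Ce^{-4\Theta}\quad(\tfrac18\le r\le8),\qquad\Theta:=c_0\vartheta L/64 .
\end{equation}

\textbf{Step 2.} ($W$ is small on the real axis) Let $\chi(\zeta)=\exp\big(-\Theta(\zeta/\omega+\omega/\zeta-2)\big)$, and let $\Gamma$ be the boundary of the sector $|\arg\zeta|<\pi/4$. In the closed sector, $W\chi$ decays faster than any power at $0$ and at $\infty$. Cauchy's formula and Fubini's theorem give
\[
\int_0^\infty W(\sigma)^2\chi(\sigma)\,d\nu(\sigma)=-\frac1{2\pi i}\int_\Gamma W(\zeta)\chi(\zeta)Q(-\zeta)\,d\zeta .
\]
At $\zeta=r\omega e^{\pm i\pi/4}$, we have $|W(\zeta)|+|Q(-\zeta)|\le C/r$ and
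\[
|\chi(\zeta)|=\exp\Big(\Theta\Big(2-\frac{r+1/r}{\sqrt2}\Big)\Big).
\]
For $\frac18\le r\le8$ we use $|\chi|\le e^\Theta$ and \eqref{Q}. For the other $r$ we have $(r+1/r)/\sqrt2>5$, and so, if $\Theta\ge1$,
\[
|\chi|\le e^{-3\Theta}\exp\big(5-(r+1/r)/\sqrt2\big).
\]
Thus the contour integral is at most $Ce^{-3\Theta}$. On the positive axis, $W$ is real and $\chi>0$, and $\chi\ge e^{-\Theta/2}$ on $[\omega,2\omega]$. We conclude that
\begin{equation}\label{W2}
\int_\omega^{2\omega}W^2\,d\nu\le Ce^{-2\Theta}.
\end{equation}

\textbf{Step 3.} ($W$ is small on a vertical segment) Apply Lemma~\ref{half} to $\Phi(\zeta)=\frac\omega2W\big(\frac\omega2(1+\zeta)\big)$. Since $\omega\in\mathcal R(k)$, the density of $\nu$ at $\frac\omega2(1+s)$ is bounded below by a positive constant for $s$ in a subset of $[1,2]$ of measure $\frac34$. By \eqref{W2} and Chebyshev's inequality, $|\Phi|\le Ce^{-\Theta}$ on a subset of measure $\frac12$. Hence $\int_1^2\log|\Phi|\le-\Theta/2+C$. At $\zeta=1+2i\xi/\omega$ with $|\xi|\le4\omega$, we have $\varrho(\zeta)\ge\frac1{100}$. Therefore
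\begin{equation}\label{Wseg}
|W(\omega+i\xi)|\le Ce^{-2\omega T}\quad(|\xi|\le4\omega),\qquad T:=\frac{c_0\Theta}{400\,\omega}=c_2\,\omega^{-1/2}L .
\end{equation}

\textbf{Step 4.} (Return to the time variable) Let $\Psi(s)=\psi_\omega(s)e^{-\omega s^2/(2T)}$ and $0\le s_0\le T$. Write $\psi_\omega$ as a Fourier integral over $[-\omega,\omega]$ and compute the Gaussian integral. This gives
\[
\Big|\int_\R e^{(\omega-i\xi)s}\Psi(s-s_0)\,ds\Big|\le C\sqrt T\exp\Big(\frac32\omega T-\frac T{2\omega}(|\xi|-\omega)_+^2\Big).
\]
Apply Parseval's identity to $e^{-\omega s}Z(-s)\mathbf 1_{s>0}$ and $e^{\omega s}\Psi(s-s_0)$. We use \eqref{Wseg} for $|\xi|\le4\omega$, and $|W(\omega+i\xi)|\le1/\omega$ otherwise. The result is
\[
\Big|\int_0^\infty Z(-s)\Psi(s-s_0)\,ds\Big|\le C\sqrt T\,e^{-\omega T/2}.
\]
Consequently, for $T/2\le s_0\le T$,
\[
|\psi_\omega*Z(-s_0)|\le C\sqrt T\,e^{-\omega T/2}+\|\psi_\omega-\Psi\|_{L^1}+\int_{|s|>T/2}|\psi_\omega|\,ds .
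\]
The right-hand side does not depend on $Z$, and it tends to zero as $L\to\infty$.
\end{proof}

We can now prove the main result. To show that it does not depend on the choice of phase space, we state it for a class of distances. A pseudometric $\mathrm d$ on $\mathcal K$ is called \emph{$\gamma$-admissible} if
\begin{equation}\label{adm}
\int_{I(L)}|u(t)-\tilde u(t)|^2dt\le Ce^{\gamma L}\,\mathrm d(u,\tilde u)^2\qquad(u,\tilde u\in\mathcal K,\ L\ge1),
\end{equation}
where either $I(L)=[-L,0]$ for all $L$, or $I(L)=[0,L]$ for all $L$. The distance in $X$ between the states at time $0$ is of the first kind. The second kind arises from any notion of state for which the usual continuous dependence estimate, with an exponentially growing constant, holds on the attractor.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$, $N\le3$, be smooth and bounded, let $f$ be as in (H1), and let $\kappa>0$. There are smooth $a$, $g$ and a functional $l$ satisfying (H1), with $\tilde m/m$ as close to $1$ as we wish, and constants $c,\omega_0>0$, such that the following holds. For every kernel satisfying (H3) with $\|k\|_{L^1}\le\kappa$, and for every $\gamma>0$,
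\[
\dim_H(\mathcal A,X)\ge\frac{c}{1+\gamma}\,\omega^{-1/4}\qquad\text{for all }\omega\in\mathcal R(k)\cap(0,\omega_0).
\]
The same bound holds for $\dim_H(\mathcal K,\mathrm d)$, for every $\gamma$-admissible $\mathrm d$.
\end{theorem}

\begin{proof}
It suffices to prove the last assertion. Take the data of Lemma~\ref{reduction} and the constants of Lemma~\ref{steer}. Decrease $\omega_0$ so that $\omega_0\le1$ and $3\eta_\omega/\rho\le\eta_\omega^{1/2}$ for $\omega<\omega_0$. Fix $\omega\in\mathcal R(k)\cap(0,\omega_0)$, and put $h=4\pi/\omega$.

For $\mathbf s=(s_j)\in[0,1]^{\mathbb Z}$, let
\[
\tau_{\mathbf s}(t)=\rho\sum_{j\in\mathbb Z}s_j\Big(\frac{\sin\pi(t/h-j)}{\pi(t/h-j)}\Big)^2 .
\]
The squares add up to $1$, and their Fourier transforms are supported in $[-\omega/2,\omega/2]$. Thus $0\le\tau_{\mathbf s}\le\rho$, $\psi_\omega*\tau_{\mathbf s}=\tau_{\mathbf s}$, and $\tau_{\mathbf s}(jh)=\rho s_j$. Lemma~\ref{steer} provides $u_{\mathbf s}\in\mathcal K$ with
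\begin{equation}\label{code}
|\psi_\omega*(u_{\mathbf s},w)(jh)-1-\rho s_j|\le\eta_\omega\qquad(j\in\mathbb Z).
\end{equation}

Let $u=u_{\mathbf s}$ and $\tilde u=u_{\tilde{\mathbf s}}$ satisfy $\mathrm d(u,\tilde u)\le r$, where $r=e^{-(\gamma+3)L/2}$ and $L$ is large. The function $u-\tilde u$ is bounded and Lipschitz in $H$, uniformly in $\mathbf s$ and $\tilde{\mathbf s}$. Hence, by \eqref{adm},
\[
\sup_{I(L)}|u-\tilde u|^3\le C\int_{I(L)}|u-\tilde u|^2dt\le Ce^{-3L}.
\]
Put $Z=(u-\tilde u,w)$, so that $|Z|\le1$, and let $\lambda$ be the eigenvalue of $w$. Testing the equation with $w$ gives
\[
Z'+\lambda k*Z=-\lambda\big(a(l(u))(u,w)-a(l(\tilde u))(\tilde u,w)\big)-(f(u)-f(\tilde u),w).
\]
The right-hand side is bounded by $C|u-\tilde u|$, because $u$ and $\tilde u$ are uniformly bounded in $L^\infty(\Omega)$. So a translate of $Z$ satisfies \eqref{small}.

By Lemma~\ref{read}, $|\psi_\omega*Z|\le\eta_\omega$ on an interval of length $T/2=c_2\omega^{-1/2}L/2$ which does not depend on $\mathbf s$ or $\tilde{\mathbf s}$. For large $L$, this interval contains at least $\omega T/30$ of the points $jh$. For each of them, \eqref{code} yields
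\[
|s_j-\tilde s_j|\le3\eta_\omega/\rho\le\eta_\omega^{1/2}.
\]
Consequently, if $\mathcal B\subset\mathcal K$ has diameter at most $r$ and $r$ is small, then $\{\mathbf s:u_{\mathbf s}\in\mathcal B\}$ is contained in a cylinder whose product Lebesgue measure is at most
\[
\eta_\omega^{\omega T/60}=\exp\Big(-\frac{c_1c_2}{60}\,\omega^{-1/4}L\Big)=r^D,\qquad D=\frac{c_1c_2}{30(\gamma+3)}\,\omega^{-1/4}.
\]
If sets of small diameters at most $r_i$ cover $\mathcal K$, the corresponding cylinders cover $[0,1]^{\mathbb Z}$. Hence $\sum_ir_i^D\ge1$, which proves $\dim_H(\mathcal K,\mathrm d)\ge D$.
\end{proof}

\begin{corollary}\label{infinite}
Take the data of Theorem~\ref{main}. If $k$ satisfies (H3), $\|k\|_{L^1}\le\kappa$ and $\inf\mathcal R(k)=0$, then
\[
\dim_H(\mathcal A,X)=\infty\qquad\text{for every }\gamma>0 .
\]
In particular, $\mathcal A$ is contained neither in an exponential attractor nor in a finite-dimensional Lipschitz manifold. This applies to the power-law and stretched exponential kernels of Remark~\ref{examples}. Moreover, let $\Upsilon:[0,\infty)\to\R^+$ be non-increasing, with $e^{\delta t}\Upsilon(t)\to\infty$ for every $\delta>0$. Then there is such a kernel with $k\le\Upsilon$.
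\end{corollary}

\begin{proof}
Only the last assertion needs a proof. For $n\ge0$, choose $\nu_n\in(0,2^{-n-1}\kappa]$ with $\nu_n\exp(-2^{-n-1}t)\le\Upsilon(t)$ for all $t\ge0$. Let $\nu$ have density $\nu_n$ on $(2^{-n-1},2^{-n}]$ and zero on $(1,\infty)$. Then $k\le\Upsilon$, $\|k\|_{L^1}\le\kappa$, and $\mathcal R(k)=(0,\frac12]$.
\end{proof}

Finally, we check that the tail of the kernel is responsible for the infinite dimension. Keeping all the other data fixed, an exponential cut-off makes the dimension finite.

\begin{corollary}\label{threshold}
Let $f$ be affine, and let $k_\delta(t)=e^{-\delta t}(1+t)^{-\alpha}$, with $\alpha>1$ and $\delta\ge0$. Take the data constructed for Theorem~\ref{main} with $\kappa=1/(\alpha-1)$, and let $\mathcal A_\delta$ be the attractor for $k_\delta$. Then $\dim_H\mathcal A_0=\infty$, while
\[
\frac c{1+\gamma}\,\delta^{-1/4}\le\dim_H\mathcal A_\delta\le\dim_f\mathcal A_\delta<\infty\qquad(0<\delta<\omega_0).
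\]
\end{corollary}

\begin{proof}
The lower bounds follow from Theorem~\ref{main} and Remark~\ref{examples}. The upper bound is a standard squeezing argument. Since the norm of $X$ decreases with $\gamma$, we may assume $\gamma\le2\delta$.

Let $u\in\mathcal K$, and let $z$ be its component orthogonal to $w_{n_1},\dots,w_{n_d}$. It satisfies \eqref{A1} below with $\zeta=0$. Letting $t_0\to-\infty$ in \eqref{A2} shows that $z=0$. Hence $\mathcal K$ consists of $\R^d$-valued functions.

The difference $z$ of two elements of $\mathcal K$ satisfies $|z'|\le C|z|+C|k_\delta*z|$, and $e^{\gamma t/2}k_\delta\in L^1$. By the inequalities of Young and Gronwall, $\|z\|_{H^1(0,T)}\le C_T\,\mathrm d$, where $\mathrm d$ is the distance in $X$ between the two states at time $0$. Their distance at time $T$ is at most $e^{-\gamma T/2}\mathrm d+C_T\|z\|_{C[0,T]}$. Fix $T$ with $e^{-\gamma T/2}\le\frac14$. The embedding $H^1(0,T)\subset C[0,T]$ is compact, so $S(T)$ maps any subset of $\mathcal A_\delta$ of diameter $r$ into a fixed number of sets of diameter $r/2$. By invariance, $\dim_f\mathcal A_\delta<\infty$.
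\end{proof}

\begin{remark}
Some choice of the data in Theorem~\ref{main} is unavoidable: if $a$ is constant and $f$ is affine, then $\mathcal A$ is a single point. The theorem concerns the state of the system, and not the temperature at one instant, which in Corollary~\ref{threshold} lies in a finite-dimensional space. We do not treat purely discrete measures $\nu$, and we do not claim that the exponent $\frac14$ is optimal. Lemma~\ref{read} applies equally to the local equation \eqref{local}, but Lemma~\ref{steer} relies on the non-local term. Whether \eqref{local} can have an infinite-dimensional attractor under (H3) is left open.
\end{remark}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent\textbf{Proof of Theorem~\ref{exist}.} A kernel satisfying (H2) is of positive type \cite[Chapter 16]{GLS}. That is,
\begin{equation}\label{pos}
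\int_{t_0}^t((k*z,z))\,ds\ge0\qquad\text{if }z\in L^2(t_0,t;V)\text{ and }z=0\text{ before }t_0 .
\end{equation}

\textbf{Step 1.} (A weighted inequality) Let $\int_{t-1}^t\|z\|^2$ be bounded on each half-line $t\le T$. Suppose that, for $t\ge t_0$ and some $\zeta\ge0$,
\begin{equation}\label{A1}
\frac12\frac d{dt}|z|^2+\frac m2\|z\|^2+((k*z,z))\le\zeta .
\end{equation}
For $0<\alpha\le m\lambda_1/4$, put $k^\flat=e^{-\alpha t}k$, $k^\sharp=k-k^\flat$, and
\[
N_z(t)^2=\int_{-\infty}^te^{-2\alpha(t-s)}\|z(s)\|^2ds .
\]
Let $N_+(t)$ be defined in the same way, but with the integral taken over $(t_0,t)$. Multiply \eqref{A1} by $e^{2\alpha s}$ and integrate.

Since $e^{\alpha s}(k^\flat*z)=k*(e^{\alpha\cdot}z)$, the contribution of $k^\flat$ acting on $z|_{(t_0,t)}$ is non-negative by \eqref{pos}. We estimate $k^\flat$ acting on $z|_{(-\infty,t_0)}$ by Young's inequality, and $k^\sharp*z$ by Minkowski's inequality. This gives
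\begin{align*}
\frac12|z(t)|^2+\frac m4N_+(t)^2\le{}&\frac12e^{-2\alpha(t-t_0)}|z(t_0)|^2+\int_{t_0}^te^{-2\alpha(t-s)}\zeta\,ds\\
&+N_+(t)\Big(\|k\|_{L^1}e^{-\alpha(t-t_0)}N_z(t_0)+k^\sharp*N_z(t)\Big).
\end{align*}
As $N_z(t)\le N_+(t)+e^{-\alpha(t-t_0)}N_z(t_0)$, we obtain
\begin{equation}\label{A2}
\begin{split}
|z(t)|+N_z(t)\le{}&Ce^{-\alpha(t-t_0)}\big(|z(t_0)|+N_z(t_0)\big)\\
&+C\Big(\int_{t_0}^te^{-2\alpha(t-s)}\zeta\,ds\Big)^{1/2}+C_m\,k^\sharp*N_z(t),
\end{split}
\end{equation}
where $C_m$ depends only on $m$. By dominated convergence, we can fix $\alpha$ so that $C_m\|k^\sharp\|_{L^1}\le\frac12$.

\textbf{Step 2.} (Existence and uniqueness) By Minkowski's inequality, the term $\int_{-\infty}^0k(t-s)\phi(s)\,ds$ belongs to $L^2(0,T;V)$, and we treat it as a source. We have $f(s)s\ge c|s|^{2p}-C$. Together with \eqref{pos}, this shows that the Galerkin approximations in the basis $\{w_n\}$ are bounded in
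\[
L^\infty(0,T;H)\cap L^2(0,T;V)\cap L^{2p}(0,T;L^{2p}(\Omega)).
\]
Since $D(A)\subset L^\infty(\Omega)$, their derivatives are bounded in $L^{2p/(2p-1)}(0,T;D(A)^*)$. By the Aubin--Lions lemma, a subsequence converges in $L^2(0,T;H)$ and a.e. This identifies the limits of $a(l(u))$ and $f(u)$, while the memory term is weakly continuous. The limit is continuous in $H$ and satisfies the energy equality by the usual regularization argument, see \cite[Chapter II]{CV}.

Now let $u$ and $\tilde u$ be two solutions. Since $f'\ge-C$ and $a$ is locally Lipschitz, $z=u-\tilde u$ satisfies \eqref{A1} with
\begin{equation}\label{A3}
\zeta=C(1+\|\tilde u\|^2)|z|^2,
\end{equation}
where $C$ depends on the bounds of $|u|$ and $|\tilde u|$. If the initial data coincide, then \eqref{pos} and Gronwall's lemma give $z=0$.

\textbf{Step 3.} (Uniform bounds) A solution $u$ satisfies \eqref{A1} with a constant $\zeta$ that depends only on $m$, $f$, $g$ and $\Omega$. Taking suprema in \eqref{A2}, we see that $|u(t)|+N_u(t)$ is bounded for $t\ge0$ in terms of the $X_b$ norm of the data. The energy equality then bounds the norm of $u$ in $L^{2p}(t,t+1;L^{2p}(\Omega))$. For $u\in\mathcal K$, we let $t_0\to-\infty$ in \eqref{A2} and obtain a bound independent of $u$. So $\mathcal A$ is bounded in $X_b$, and it is invariant by definition.

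\textbf{Step 4.} (Asymptotic compactness) Take solutions with data bounded in $X_b$, and translate them by times $t_n\to\infty$ to obtain functions $u^n$. By Step 3 and the Aubin--Lions lemma, a subsequence converges weakly in $L^2_{\rm loc}(\R;V)$, strongly in $L^2_{\rm loc}(\R;H)$, and a.e., to some $u$. The tail of the memory term is uniformly small because $k\in L^1$. Hence $u\in\mathcal K$.

Put $z^n=u^n-u$. By dominated convergence, the functions \eqref{A3}, with $z=z^n$ and $\tilde u=u$, tend to zero in $L^1_{\rm loc}(\R)$. The function
\[
\overline N(t)=\limsup_{n\to\infty}\big(|z^n(t)|+N_{z^n}(t)\big)
\]
is bounded on $\R$. By \eqref{A2} and Fatou's lemma, for all $t_0<t$,
\[
\overline N(t)\le Ce^{-\alpha(t-t_0)}+\tfrac12\sup\overline N .
\]
Letting $t_0\to-\infty$ gives $\overline N=0$. Together with the bound in $X_b$, this shows that the states of $u^n$ at time $0$ converge in $X$ to a point of $\mathcal A$.

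Therefore $\mathcal A$ attracts the bounded subsets of $X_b$. Applying the same argument to the bounded invariant set $\mathcal A$ shows that it is compact in $X$. \qed

\end{document}
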